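\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The least number of solutions on $S^3$]{The Least Number of Solutions of the Scalar Curvature Equation on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many solutions of the prescribed scalar curvature equation on $S^3$ are forced, for the curvatures $1+tk$, by the germs of a Morse function $k$ at its critical points. The answer is an explicit matching number, which can be arbitrarily large when the Leray--Schauder degree vanishes. In particular we obtain a necessary and sufficient condition for these germs to force solvability. The Laplacian of $k$ may vanish at critical points.
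\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $g_0$ be the round metric on the unit sphere $S^3\subset\R^4$. Nirenberg's problem asks for a description of the scalar curvatures of the metrics $\varphi^4g_0$. Such a metric has scalar curvature $6K$ exactly when
\begin{align}
\label{eq:main}
L\varphi:=-\tfrac43\Delta\varphi+\varphi=K\varphi^5,\quad \varphi>0\quad\text{in }S^3 .
\end{align}
All given functions in this paper are smooth, and $K$ is positive. A solution is called nondegenerate if $L-5K\varphi^4$ is invertible. The identities of Kazdan--Warner and Bourguignon--Ezin \cite{KW,BE} show that \eqref{eq:main} is not always solvable, and they are not the only obstruction \cite{HL}.

The basic existence theorem is due to Bahri and Coron \cite{BC}; see also \cite{CGY,Li,SZ}. If $K$ is a Morse function with
\begin{align}
\label{eq:nd}\tag{nd}
\Delta K(p)\ne0\quad\text{for all }p\in\Crit(K):=\{\nabla K=0\},
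\end{align}
then the Leray--Schauder degree of \eqref{eq:main} is
\begin{align*}
d=-1-\sum_{p\in\Crit(K),\ \Delta K(p)<0}(-1)^{\ind(K,p)},
\end{align*}
where $\ind$ is the Morse index. Hence there is a solution if $d\neq0$, and there are at least $|d|$ solutions if all of them are nondegenerate. Morse inequalities and extensions of this criterion are given in \cite{SZ,BA,BMC}. Schneider \cite{S1,S2,S3} dropped \eqref{eq:nd} and computed the degree for $K=1+tk$, with $k$ a Morse function and $t$ outside a finite set.

Much less is known when $d=0$. Malchiodi and Mayer \cite{MM} constructed unsolvable Morse functions with one local maximum and positive Laplacian at all other critical points. Building on Struwe \cite{St}, they also gave examples with two nearby maxima. This leaves open the question behind all index-count theorems: which data at the critical points force a solution, and how many solutions do they force? We answer it for the families $1+tk$.

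Let $k$ be a Morse function on $S^3$. Remove from $\Crit(k)$ one global maximum point $p_0$ and one global minimum point $q_0$. A \emph{pairing} of $k$ is a partition of the remaining points into ordered pairs $(p,q)$ with
\begin{align}
\label{eq:pair}
\ind(k,p)=\ind(k,q)+1\quad\text{and}\quad k(p)>k(q).
\end{align}
Pairings exist, since the canonical form of the Morse complex \cite{Bar} provides one. We call a pair \emph{mixed} if $\Delta k(p)\,\Delta k(q)<0$, and define
\begin{align*}
\nu(k):=\text{the least number of mixed pairs in a pairing of }k .
\end{align*}
This number depends only on the indices, the signs of the Laplacian and the order of the critical values.

\begin{theorem}
\label{t:main}
Let $k$ be a Morse function on $S^3$.
\begin{enumerate}
\item[(i)] Let $t>0$ be such that $K=1+tk$ is positive. If $\nu(k)>0$, then \eqref{eq:main} has a solution. If all solutions are nondegenerate, there are at least $\nu(k)$ of them.
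\item[(ii)] There is a Morse function $\tilde k$, with $\Crit(\tilde k)=\Crit(k)$ and $\tilde k=k$ near this set, such that for all small $t>0$ equation \eqref{eq:main} with $K=1+t\tilde k$ has exactly $\nu(k)$ solutions, all nondegenerate.
\end{enumerate}
\end{theorem}

Thus the germs of $k$ at its critical points force solvability for all admissible $t>0$ if and only if $\nu(k)>0$. Part (i) has no smallness assumption and applies to every positive Morse function. Part (ii) is a converse to it.

Under \eqref{eq:nd} a mixed pair contributes $\pm1$ to $d$ and any other pair contributes $0$. So $\nu\ge|d|$, and (i) contains the theorem of Bahri and Coron. Table \ref{tab} shows that it says more. The two functions in it are obtained from a height function by creating two pairs of critical points and adjusting the Hessians at the saddles by a diffeomorphism.

\begin{table}[ht]
\begin{tabular}{c||c|c|c|c|c|c||c|c}
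index & 3&2&1&1&0&0& $d$&$\nu$\\
sign of the Laplacian & $-$&$-$&$-$&$+$&$+$&$+$&&\\
\hline\hline
value of $k_1$ & 6&5&4&3&2&1&0&0\\
value of $k_2$ & 6&5&4&2&3&1&0&2
\end{tabular}
\medskip
\caption{Two functions of degree zero.}
\label{tab}
\end{table}

Every function with the data of $k_2$ is a scalar curvature, and generically of at least two metrics. For some function with the data of $k_1$ the curvatures $1+tk_1$ with small $t$ are unsolvable. The two lists differ only at points with \emph{positive} Laplacian. These points are not critical points at infinity and do not appear in the formula for $d$. With $m$ copies of the four middle points of $k_2$ we get $d=0$ and $\nu=2m$.

The test function of \cite{S3} is $k=3X_1^2+6X_2^2+7X_3^2+8X_4^2$, where $X_i$ are the coordinates of $\R^4$. Its Laplacian vanishes at the saddles of index one, and $\nu(k)=0$. Since $k$ is even, $1+tk$ is solvable for all $t>0$ by \cite{ES}. By (ii), solvability for small $t$ can be destroyed by changing $k$ away from its critical points, without creating new ones.

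Far from the constants the sizes of the critical values force further solutions. Call a pair $(p,q)$ \emph{wide} if
\begin{align}
\label{eq:wide}
K(q)^{-1/2}\ge K(p)^{-1/2}+(\max K)^{-1/2}.
\end{align}
Theorem \ref{t:main}(i) is contained in the following result.

\begin{theorem}
\label{t:lower}
Let $K$ be a positive Morse function for which \eqref{eq:main} has exactly $n$ solutions, $0\le n<\infty$, all nondegenerate. Then there are a pairing of $K$ and a function $\sigma:\Crit(K)\to\{\pm1\}$, equal to $\sgn\Delta K$ wherever $\Delta K\neq0$, such that
\begin{align*}
n\ge\#\{(p,q):\sigma(p)\ne\sigma(q)\}+2\,\#\{(p,q)\text{ wide}:\sigma(p)=\sigma(q)=-1\}.
\end{align*}
\end{theorem}

In particular the restriction to small $t$ in Theorem \ref{t:main}(ii) cannot be removed. The proof also gives a criterion in which neither indices nor Laplacians occur.

\begin{corollary}
\label{c:valley}
Let $K$ be a positive Morse function with a global maximum at $p_0$. Suppose that, for some $p\in S^3$, the points $p$ and $p_0$ lie in different components of $\{K^{-1/2}\le K(p)^{-1/2}+K(p_0)^{-1/2}\}$. Then \eqref{eq:main} is solvable.
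\end{corollary}

For example, it suffices that two global maxima lie in different components of $\{K\ge\frac14\max K\}$. Mountain pass theorems between two maxima, with assumptions on the intermediate critical points, go back to \cite{CD,Bi}.

We outline the proofs. For the lower bound we pass to the subcritical problem, as in \cite{SZ,Li}, and embed $S^3$ in the function space so that it passes through all concentrating solutions. The homology of the sublevel sets then detects the solutions of \eqref{eq:main} and the critical points with $\Delta K<0$. Their homology relative to the embedded sphere detects the same solutions and the critical points with $\Delta K>0$. Comparing the two gives the pairing. This is modelled on Morse theory for manifolds with boundary and on the problem of extending a function from a sphere to a ball without critical points \cite{Bar,La,Se}. The Laplacian takes the place of the normal derivative. Where $\Delta K=0$ we follow Schneider \cite{S1,S3} in reducing to a curve and perturbing $K$. We need only a sign along this curve, so no exceptional values of $t$ occur.

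For small $t$ the solutions correspond to the critical points of an extension $\Gamma_k$ of $k$ to the four-dimensional ball \cite{CY,AGP}. To prove (ii) we create the pairs in thin tubes around arcs, in such a way that $\Gamma_k$ acquires no critical point. We then show that changing the sign of the Laplacian at a saddle costs exactly one critical point.

\section{Preliminaries}
\label{s:prelim}

Integrals over $S^3$ are taken with respect to the round measure of total mass one. We use the scalar product $\langle u,v\rangle=\int uLv$ on $H^1(S^3)$, with norm $\|\cdot\|$ and unit sphere $\Sigma$. The first eigenvalues of $L$ are $1$, $5$ and $35/3$. The eigenspace of $5$ is the span $\cH$ of the coordinate functions.

We identify $S^3$ with the unit quaternions and put, for $y\in\R^3$ and $\theta\in S^3$,
\begin{align*}
\St(y):=\frac{(1-|y|^2,\,2y)}{1+|y|^2},\qquad \St_\theta(y):=\theta\,\St(y),\qquad k_\theta:=k\circ\St_\theta .
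\end{align*}
At a critical point the spherical Laplacian has the same sign as the Euclidean Laplacian in any of these charts. Let
\begin{align*}
P(y):=\frac4{\pi^2}(1+|y|^2)^{-3},\qquad \tilde P(y):=\frac1{\pi^2}(1+|y|^2)^{-2}.
\end{align*}
The measure of $S^3$ is $P\,dy$, and we have $\int\tilde P=1$, $\int y_iy_jP=\delta_{ij}$ and $\nabla\tilde P=-yP$.

Let $B$ be the open unit ball of $\R^4$. By \cite{Ob}, the solutions of \eqref{eq:main} for $K=1$ are
\begin{align*}
U_\zeta(z):=\Big(\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot z}\Big)^{1/2},\qquad\zeta\in B .
\end{align*}
A conformal map $\phi$ of $S^3$ induces an isometry $T_\phi u:=|\phi'|^{1/2}u\circ\phi$ of $H^1$. We say that $\phi$ \emph{belongs to} $\zeta$ if $T_\phi U_\zeta=1$. This determines $\phi$ up to composition on the right with $O(4)$. A direct computation shows that $\St(y)\mapsto\St_\theta(x+\mu y)$ belongs to
\begin{align}
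\label{eq:zeta}
\zeta=\theta\,\frac{(1-|x|^2-\mu^2,\,2x)}{1+|x|^2+\mu^2},\qquad\text{where}\quad \sqrt{1-|\zeta|^2}=\frac{2\mu}{1+|x|^2+\mu^2}.
\end{align}
For fixed $\theta$ this defines \emph{half-space coordinates} $(x,\mu^2)$ on $\bar B\setminus\{-\theta\}$. For $x=0$ and $\mu<1$ it defines \emph{polar coordinates} $(\theta,\mu^2)$ on $\bar B\setminus\{0\}$. Both are smooth up to the boundary $\mu=0$.

For a function $k$ on $S^3$ we set
\begin{align*}
\Gamma_k(\zeta):=\int_{S^3}kU_\zeta^6=\int_{\R^3}k_\theta(x+\mu y)P(y)\,dy .
\end{align*}
For a function $f$ on $\R^3$ with bounded second derivatives, and $\mu\ge0$, let $V_f=(V_f',V_f'')$ be given by
\begin{align*}
V_f'(x,\mu):=\int\nabla f(x+\mu y)P(y)\,dy,\qquad V_f''(x,\mu):=\int\Delta f(x+\mu y)\tilde P(y)\,dy .
\end{align*}
Integration by parts gives
\begin{align}
\label{eq:V2}
\mu V_f''(x,\mu)=\int y\cdot\nabla f(x+\mu y)P(y)\,dy .
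\end{align}
Hence $V_{k_\theta}=(\nabla_x\Gamma_k,\mu^{-1}\partial_\mu\Gamma_k)$. It follows that $\Gamma_k\in C^1(\bar B)$, that $\Gamma_k=k$ on $\partial B$, and that $k$ satisfies \eqref{eq:nd} if and only if $d\Gamma_k\ne0$ on $\partial B$.

For $0\le\tau\le\frac18$ we consider
\begin{align}
\label{eq:sub}
L\varphi=K\varphi^{5-2\tau},\quad\varphi>0\quad\text{in }S^3,
\end{align}
together with the functionals
\begin{align*}
G(u):=\int Ku_+^{6-2\tau},\qquad E:=G^{-1/(2-\tau)}\quad\text{on }\Sigma^+:=\{u\in\Sigma:G(u)>0\}.
\end{align*}
The map $\varphi\mapsto\varphi/\|\varphi\|$ is a bijection from the solutions of \eqref{eq:sub} to the critical points of $E$, and it preserves nondegeneracy. For $\tau>0$ the functional $E$ satisfies the Palais--Smale condition and attains its minimum $E_0$, so Morse theory applies to it \cite{Ch}.

The next lemma is a version of the cone construction with a bubble at the maximum of $K$; compare \cite{Ba}. The classical convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ allows us to apply it to a whole sublevel set.

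\begin{lemma}
\label{l:cone}
For $\tau>0$ the inclusion $\{E\le c\}\subset\{E\le c+E_0\}$ is homotopic to a constant.
\end{lemma}

\begin{proof}
Normalizing $u_+-(1-s)u_-$ for $0\le s\le1$, we first move $u$ to a nonnegative function without increasing $E$. Let $u_0$ be a minimizer, and for $u\geq0$ put $w_s:=((1-s)u^2+su_0^2)^{1/2}$. This is continuous in $(u,s)$, because $U\mapsto|U|$ is continuous from $H^1(S^3,\R^2)$ to $H^1(S^3)$. We have $\|w_s\|\le1$. By H\"older's inequality,
\begin{align*}
G(w_s)\ge(1-s)^{3-\tau}G(u)+s^{3-\tau}G(u_0)\ge\big(E(u)+E_0\big)^{-(2-\tau)} .
\end{align*}
Thus $E(w_s/\|w_s\|)\le E(u)+E_0$, and $w_1=u_0$.
\end{proof}

\section{The blow up analysis}
\label{s:blowup}

On $S^3$ an unbounded sequence of solutions has exactly one blow-up point, and this point is isolated and simple. No energy bound has to be assumed. This is due to Schoen and Zhang \cite{SZ} and Li \cite[Sections 2--4]{Li}; see also \cite[Section 3]{S1}. We use the result in the following form.

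\begin{lemma}
\label{l:blowup}
Let $K_i\to K_\infty>0$ in $C^\infty(S^3)$ and $0\le\tau_i\to0$, and let $\varphi_i$ solve \eqref{eq:sub} with $K_i$ and $\tau_i$. Along a subsequence one of the following holds.
\begin{enumerate}
\item[(a)] The $\varphi_i$ converge in $C^2$ to a solution of \eqref{eq:main} with $K=K_\infty$.
\item[(b)] There are $\theta_i\to\theta$ and $\mu_i\to0$, with $\mu_i^{\tau_i}\to1$, such that for $\phi_i:\St(y)\mapsto\St_{\theta_i}(\mu_iy)$ the functions $T_{\phi_i}\varphi_i$ are uniformly bounded on $S^3$ and converge to $K_\infty(\theta)^{-1/4}$ locally uniformly in $y$.
\end{enumerate}
\end{lemma}

The uniform bound in (b) is the usual estimate $\varphi_i(z)\le C\varphi_i(\theta_i)^{-1}\dist(z,\theta_i)^{-1}$, where $\theta_i$ is a maximum point of $\varphi_i$.

\section{The finite dimensional reduction}
\label{s:reduction}

We use the reduction of \cite{CY,AGP,S1}, written so that it includes subcritical exponents. Let $b\in L^2(S^3)$ have mean zero. We look for $v\in H^2\cap\cH^\perp$ and $N\in\R$ with
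\begin{align}
\label{eq:aux}
(1+b)v^{5-2\tau}-e^NLv\in\cH,\qquad\|v\|=1 .
\end{align}
Since $H^2\subset C^0$, this system is smooth near $(b,\tau,v,N)=(0,0,1,0)$. Its linearization in $(v,N)$ is $(\dot v,\dot N)\mapsto((5-L)\dot v-\dot N,\int\dot v)$, an isomorphism onto $(L^2\cap\cH^\perp)\times\R$. So for small $(b,\tau)$ there is a locally unique solution $v(b,\tau)$, $N(b,\tau)$, and it depends smoothly on $(b,\tau)$. We have $v(0,\tau)=1$ and $e^N=\int(1+b)v^{6-2\tau}$. Differentiating this identity and the constraint gives
\begin{align}
\label{eq:N}
N(0,\tau)=0,\qquad\partial_bN(0,\tau)=0 .
\end{align}

Now let $\phi$ belong to $\zeta\in B$ and put
\begin{align*}
a:=(K\circ\phi)|\phi'|^\tau,\qquad\bar a:=\int a,\qquad b:=a/\bar a-1 .
\end{align*}
Then $G(T_\phi^{-1}v)=\int av_+^{6-2\tau}$. On the open set of those $\zeta$ for which $\|b\|_{L^2}+\tau$ is less than a small fixed constant, we define
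\begin{align*}
u_\zeta:=T_\phi^{-1}v(b,\tau),\qquad\Phi(\zeta):=\log G(u_\zeta)=\log\bar a+N(b,\tau).
\end{align*}
These do not depend on the choice of $\phi$. By elliptic regularity they are smooth in $\zeta$.

\begin{lemma}
\label{l:reduce}
The map $\zeta\mapsto u_\zeta$ is an embedding. The point $u_\zeta$ is critical for $E$ if and only if $\zeta$ is critical for $\Phi$, and in that case $E$ and $-\Phi$ have the same nullity and the same Morse index.

In case (b) of Lemma \ref{l:blowup} we have $\varphi_i/\|\varphi_i\|=u_{\zeta_i}$ for large $i$, with $|\zeta_i|\to1$. If $K_\infty=1$, the normalized solutions have this form in case (a) too, with $\zeta_i$ converging in $B$.
\end{lemma}

\begin{proof}
The manifold $\{U_\zeta\}$ has tangent space $\cH$ at $U_0=1$. By the implicit function theorem and conformal invariance, it has a tubular neighbourhood of fixed width in $\Sigma$ whose fibre over $\zeta$ is an open part of $\Sigma\cap T_\phi^{-1}\cH^\perp$. The map $\zeta\mapsto u_\zeta$ is a section of this neighbourhood. By \eqref{eq:aux}, $u_\zeta$ is critical for $G$ on its fibre. The Hessian on the fibre is a positive multiple of
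\begin{align*}
w\mapsto(5-2\tau)\int(1+b)v^{4-2\tau}w^2-e^N\|w\|^2,\qquad w\perp v,\ w\perp\cH .
\end{align*}
This is at most $-\frac47\|w\|^2$ for $(b,\tau)=0$, so it is negative definite for small $(b,\tau)$. At a critical point the Hessian of $G$ has no mixed terms between the section and the fibre, as one sees by differentiating the criticality on the fibres. This proves the first part.

In case (b), $w_i:=T_{\phi_i}\varphi_i$ solves $Lw_i=a_iw_i^{5-2\tau_i}$. Since $\mu_i\le|\phi_i'|\le\mu_i(1+|y|^2)$, we have $a_i\to K_\infty(\theta)$ in $L^2$. Hence $w_i/\|w_i\|\to1$ in $H^2$. After composing $\phi_i$ with conformal maps that tend to the identity, we also have $w_i\perp\cH$. The local uniqueness in \eqref{eq:aux} gives the claim. In case (a) with $K_\infty=1$ the limit is some $U_\zeta$, and we argue in the same way with a map belonging to $\zeta$.
\end{proof}

We expand $\Phi$ in polar coordinates. Fix a function $h$ and replace $K$ by $K^s:=K+sh$, with $|s|$ small. Write $D:=\mu\partial_\mu$ and
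\begin{align*}
\kappa(\theta):=\frac{\Delta K^s_\theta(0)}{K^s(\theta)},\qquad \eps:=\mu\big(|\nabla K(\theta)|+|\nabla h(\theta)|\big)+\mu^{5/4}.
\end{align*}

\begin{lemma}
\label{l:expand}
For small $\mu$, $\tau$ and $|s|$ the function $\Phi$ is defined for all $\theta$, and $\Phi=\tau\log\mu+\log K^s(\theta)+R$. For $0\le i\le2$ and $j=1,2$ the remainder satisfies
\begin{gather*}
|\nabla_\theta^iR|+|\nabla_\theta\partial_sR|\le C(\tau+\mu),\qquad|\nabla_\theta DR|\le C\mu(\tau+\mu),\\
|D^jR-j\mu^2\kappa|+|\partial_sDR-\mu^2\partial_s\kappa|\le C(\eps^2+\tau\mu).
\end{gather*}
\end{lemma}

\begin{proof}
For a function $f$ on $S^3$ put
\begin{align*}
A[f](y):=(1+|y|^2)^\tau F(\mu y),\qquad F(z):=(1+|z|^2)^{-\tau}f_\theta(z).
\end{align*}
Then $a=\mu^\tau A[K^s]$. A derivative in $\theta$ along a right-invariant vector field $X$ replaces $f$ by $Xf$, and $D^j$ replaces $F$ by $F_j:=(z\cdot\nabla)^jF$. The functions $F_j$ are bounded, so
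\begin{align*}
|F_j(z)-F_j(0)|\le C|\nabla f(\theta)||z|+C\min(|z|^2,1),\qquad j=0,1,2.
\end{align*}
For $j=1,2$ the even part of $F_j$ is $j\,\nabla^2F(0)(z,z)+O(\min(|z|^4,|z|^2))$. We integrate against $P$. With $\eps_f:=\mu|\nabla f(\theta)|+\mu^{3/2-2\tau}$ and $j=1,2$ this gives
\begin{gather}
\label{eq:A1}
\|A[f]-f(\theta)\|_{L^2}\le C(\tau+\eps_f),\qquad\|D^jA[f]\|_{L^2}\le C\eps_f,\\
\label{eq:A2}
\Big|\int D^jA[f]-j\mu^2\Delta f_\theta(0)\Big|\le C(\tau\mu^2+\mu^{3-2\tau}).
\end{gather}
Now $R=\log\big(\int A[K^s]/K^s(\theta)\big)+N(b,\tau)$. By \eqref{eq:A1} and \eqref{eq:A2}, the first term satisfies all the stated estimates.

By \eqref{eq:A1}, $b$ and its derivatives of order at most two in $\theta$, $s$ and $\log\mu$ are $O(\tau+\mu)$ in $L^2$. The term $\tau$ may be dropped if a $D$ occurs, and $\mu$ may be replaced by $\eps$ if no $\nabla_\theta$ occurs. By \eqref{eq:N}, every derivative of $N(b,\tau)$ of order at most two is bounded by a sum of products of two such norms. If the derivative contains a $D$, so does one factor of each product. Hence $N(b,\tau)$ contributes only to the error terms.
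\end{proof}

From now on $K$ is a Morse function and $\nabla h=0$ on $\Crit(K)$. For small $|s|$ the function $K^s$ then has the same critical points and indices as $K$. By Lemma \ref{l:expand}, for small $\mu$ and $\tau$ the critical points of $\Phi(\cdot,\mu)$ are points
\begin{align*}
\beta_p(\mu)=p+O(\tau+\mu),\qquad p\in\Crit(K).
\end{align*}
They are uniformly nondegenerate of index $\ind(K,p)$, and $D\beta_p=O(\mu(\tau+\mu))$. Put $\psi_p(\mu):=\Phi(\beta_p(\mu),\mu)$. The critical points of $\Phi$ near $\partial B$ correspond to the zeros of the functions $D\psi_p$, and
\begin{align}
\label{eq:psi}
\begin{split}
D\psi_p&=\tau+\mu^2\kappa(p)+O(\tau\mu+\mu^{5/2}),\\
D^2\psi_p&=2\mu^2\kappa(p)+O(\tau\mu+\mu^{5/2}).
\end{split}
\end{align}
For $\tau=0$ we have $\nabla_\theta\partial_s\Phi=O(\mu)$ at $\beta_p$. Since $\partial_s\psi_p=(\partial_s\Phi)(\beta_p,\mu)$, we get in this case
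\begin{align}
\label{eq:psis}
\partial_sD\psi_p=\partial_sDR+\nabla_\theta\partial_s\Phi\cdot D\beta_p=\mu^2\partial_s\kappa(p)+O(\mu^{5/2}).
\end{align}

\begin{lemma}
\label{l:sign}
Let $K$ and $n$ be as in Theorem \ref{t:lower}. There is $\sigma:\Crit(K)\to\{\pm1\}$, equal to $\sgn\Delta K$ where $\Delta K\ne0$, with the following property. Suppose that $\nabla h=0$ on $\Crit(K)$, and that $\sigma\Delta h>0$ at the critical points where $\Delta K=0$. Then for small $s>0$ equation \eqref{eq:main} for $K+sh$ has exactly $n$ solutions, all nondegenerate.
\end{lemma}

\begin{proof}
Take $\tau=0$. For $s=0$ each $D\psi_p$ has only finitely many zeros, by Lemma \ref{l:reduce}. So it has a constant sign $\sigma(p)$ near $\mu=0$. If $\Delta K(p)\ne0$, this is the sign of $\Delta K(p)$ by \eqref{eq:psi}.

There is $\mu_1>0$ such that $\sigma(p)D\psi_p>0$ on $(0,\mu_1)$ for all $p$ and all small $s\ge0$. This follows from \eqref{eq:psi} if $\Delta K(p)\neq0$, and by integrating \eqref{eq:psis} in $s$ otherwise. By Lemmas \ref{l:blowup} and \ref{l:reduce}, no sequence of solutions blows up as $s\to0^+$. The implicit function theorem at the $n$ solutions finishes the proof.
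\end{proof}

We write $j(p):=3-\ind(K,p)$.

\begin{lemma}
\label{l:model}
Let $K$ and $n$ be as in Theorem \ref{t:lower}, and assume \eqref{eq:nd}. For small $\tau>0$ there is an embedding $\iota:S^3\to\Sigma^+$ with the following properties.
\begin{enumerate}
\item[(a)] $E\circ\iota\to K^{-1/2}$ in $C^2$ as $\tau\to0$. In particular the critical points of $E\circ\iota$ are nondegenerate points $p^\tau\to p\in\Crit(K)$ of index $j(p)$.
\item[(b)] All critical points of $E$ are nondegenerate. They are the points $\iota(p^\tau)$ with $\Delta K(p)<0$, which have Morse index $j(p)$, and the points of a set $\mathcal Z$ disjoint from $\iota(S^3)$. The set $\mathcal Z$ has $n$ elements, which converge to the normalized solutions of \eqref{eq:main}.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:psi} with $h=0$ on a small fixed interval $0<\mu<\mu_0$. If $\kappa(p)>0$, then $D\psi_p$ has no zero. If $\kappa(p)<0$, then $D\psi_p$ changes sign for small $\tau$. At each zero we have $\tau/2\le\mu^2|\kappa(p)|\le2\tau$, and hence $D^2\psi_p<0$. So there is exactly one zero $\mu_p$. It gives a nondegenerate critical point of $-\Phi$ of index $j(p)$.

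The implicit function theorem at the $n$ solutions of \eqref{eq:main} gives $\mathcal Z$. By Lemmas \ref{l:blowup} and \ref{l:reduce}, $E$ has no other critical points for small $\tau$.

Choose a positive function $\mu(\theta)$ such that $\log(\mu(\theta)/\sqrt\tau)$ is bounded in $C^2$ uniformly in $\tau$, and such that $\mu(\theta)=\mu_p$ on a fixed neighbourhood of each $p$ with $\kappa(p)<0$. Let $\iota(\theta):=u_\zeta$, where $\zeta$ has polar coordinates $(\theta,\mu(\theta)^2)$. By Lemma \ref{l:expand}, $\Phi(\theta,\mu(\theta))\to\log K$ in $C^2$, which is (a). If $\kappa(p)<0$, then $\iota(\beta_p(\mu_p))$ is critical for $E$, so $\beta_p(\mu_p)=p^\tau$. Finally, the functions $\iota(\theta)$ concentrate as $\tau\to0$ and those of $\mathcal Z$ do not.
\end{proof}

\section{The lower bound}
\label{s:lower}

\begin{proof}[Proof of Theorem \ref{t:lower}]
\emph{Step 1. A perturbation.} Fix a global maximum point $p_0$. In Lemma \ref{l:sign} we may prescribe the values of $h$ on $\Crit(K)$. At the points other than $p_0$ we choose distinct values in $[0,1]$, with $h(p)<h(q)$ whenever $\ind(K,p)>\ind(K,q)$. We choose $h(p_0)$ large.

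For small $s>0$ the function $K+sh$ satisfies \eqref{eq:nd} with signs $\sigma$, has distinct critical values, and has its maximum at $p_0$. By the choice of $h$, each of its pairings is a pairing of $K$. Since $h(p_0)$ is large, a pair that is wide for $K$ satisfies \eqref{eq:wide} strictly for $K+sh$. We may therefore assume that $K$ satisfies \eqref{eq:nd} and has distinct critical values, and we need only count pairs with strict inequality in \eqref{eq:wide}. Let $q_0$ be the global minimum point. We call a critical point negative or positive according to the sign of $\Delta K$.

\emph{Step 2. Two filtrations.} Fix a small $\tau>0$ and identify $S^3$ with $\iota(S^3)$. By the level of $p\in\Crit(K)$ we mean $E(p^\tau)$. Sobolev's inequality $\int u^6\le\|u\|^6$ shows that a normalized solution of \eqref{eq:main} has $\int Ku^6<\max K$. So $p_0^\tau$ is the unique minimizer of $E$, and $E_0\to(\max K)^{-1/2}$ as $\tau\to0$.

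We add to $E$ small bump functions that are constant near the points of $\mathcal Z$ and vanish near $S^3$. In this way the points of
\begin{align*}
\mathcal V:=\mathcal Z\cup\big(\Crit(K)\setminus\{p_0,q_0\}\big)
\end{align*}
get distinct levels, the critical points do not change, and Lemma \ref{l:cone} holds with $E_0+\tau$ in place of $E_0$.

Number the elements of $\mathcal V$ as $1,\dots,m$ by increasing level. Let $c_i$ be slightly above the level of $i$, and let $c_0$ be slightly above $E_0$. Let $c_*$ be slightly below the level of $q_0$. Put
\begin{align*}
M_i:=\{E\le c_i\},\qquad S_i:=S^3\cap\{E\le\min(c_i,c_*)\}.
\end{align*}
The sets $M_0$, $S_0$ and $S_m$ are contractible. So is $M_m$: its inclusion in any higher sublevel set is a homotopy equivalence, and Lemma \ref{l:cone} applies. With coefficients in $\Z_2$, the graded spaces
\begin{align*}
\cA_i:=\tilde H_*(M_i),\qquad\cB_i:=H_*(M_i,S_i)
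\end{align*}
therefore vanish for $i=0$ and $i=m$.

Let $\cA_i':=H_*(M_i,M_{i-1})$, and let $\cB_i'$ be the homology of the complex $C_*(M_i)/(C_*(M_{i-1})+C_*(S_i))$. There are long exact sequences
\begin{align*}
\cdots\to\cA_{i-1}\to\cA_i\to\cA_i'\to\cdots,\qquad\cdots\to\cB_{i-1}\to\cB_i\to\cB_i'\to\cdots,
\end{align*}
and a natural map from the first to the second. Since $S_i\cap M_{i-1}=S_{i-1}$, there is also an exact sequence
\begin{align*}
\cdots\to H_*(S_i,S_{i-1})\to\cA_i'\to\cB_i'\to H_{*-1}(S_i,S_{i-1})\to\cdots .
\end{align*}
Lemma \ref{l:model} leaves three cases.
\begin{itemize}
\item $i$ is a negative point $p$. Then $E$ and $E|_{S^3}$ have the same index at $p^\tau$, so a descending disc of $E|_{S^3}$ generates both $H_*(S_i,S_{i-1})$ and $\cA_i'$. Hence $\cA_i'=\Z_2$ in degree $j(p)$, and $\cB_i'=0$.
\item $i$ is a positive point $p$. Then $\cA_i'=0$, and $\cB_i'=\Z_2$ in degree $j(p)+1$.
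\item $i\in\mathcal Z$. Then $\cA_i'\to\cB_i'$ is an isomorphism, and both are $\Z_2$ in the degree given by the Morse index.
\end{itemize}
We denote the degree that occurs by $\deg i$.

The sequence $(\cA_i)$ has homogeneous bases compatible with its maps \cite{Bar,ZC}. Each basis element is born in some $\cA_x$, is mapped to basis elements of $\cA_{x+1},\dots,\cA_{y-1}$, and dies in $\cA_y$, that is, it is mapped to zero there. Distinct basis elements do not merge. By exactness, exactly one birth or death happens at each $i$ with $\cA_i'\ne0$, none happens elsewhere, and $\deg y=\deg x+1$. We join $x$ and $y$ by an $\cA$-edge, and we define $\cB$-edges in the same way.

In the resulting graph on $\mathcal V$, a negative point lies on one $\cA$-edge only, and a positive point on one $\cB$-edge only. A point of $\mathcal Z$ lies on one edge of each kind. So the graph consists of cycles in $\mathcal Z$ and of paths that join the points of $\Crit(K)\setminus\{p_0,q_0\}$ in pairs.

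\emph{Step 3. Comparison of the two edges at a solution.} Let $z\in\mathcal Z$, and let $z_\cA$ and $z_\cB$ be its two neighbours.

Suppose that $z$ is a birth for $\cA$. The new basis element has nonzero image in $\cA_z'$. Its image $\xi\in\cB_z$ therefore has nonzero image in $\cB_z'$. So $z$ is a birth for $\cB$, and $\xi$ has a nonzero component along the new basis element of $\cB_z$. Since $\xi$ vanishes in $\cB_{z_\cA}$, we get $z_\cB\le z_\cA$.

Suppose that $z$ is a death for both sequences. By naturality of the connecting maps, the dying element of $\cA_{z-1}$ is mapped to the dying element of $\cB_{z-1}$. The latter thus comes from $\cB_{z_\cA}$, and again $z_\cB\le z_\cA$.

The only remaining possibility is that $z$ is a death for $\cA$ and a birth for $\cB$.

\emph{Step 4. The endpoints of a path satisfy \eqref{eq:pair}.} Fix a path. Let $C^\cA$ be the chain complex generated by the vertices of its $\cA$-edges, with $\partial y=x$ for each such edge $x<y$. Define $C^\cB$ likewise. Both complexes are acyclic.

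For each $z\in\mathcal Z$ on the path we define $\Psi_z:C^\cA\to C^\cB$ as follows. We put $\Psi_z(z):=z$. In the first two cases of Step 3 we also put $\Psi_z(z_\cA):=z_\cB$. All other generators are sent to zero. In each of the three cases $\Psi_z$ is a chain map of degree zero. On a path $z_\cA\ne z_\cB$, so $z_\cB<z_\cA$ in the first two cases. Hence $\Psi:=\sum_z\Psi_z$ sends a point $z\in\mathcal Z$ to $z$ plus earlier generators, and it sends a negative endpoint to a sum of earlier generators.

The mapping cone of $\Psi$ is acyclic, and it is filtered by the numbering of $\mathcal V$. At a point of $\mathcal Z$ the quotient of the filtration is the cone of the identity of $\Z_2$, which is acyclic. At an endpoint $p$, of either sign, the quotient is $\Z_2$ in degree $j(p)+1$. The class created at the earlier endpoint $p$ must therefore be killed at the later endpoint $q$. So $j(q)=j(p)+1$. Also $K(p)>K(q)$ by Lemma \ref{l:model}(a). Thus the paths define a pairing of $K$.

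\emph{Step 5. Counting.} The two kinds of edges alternate along a path. So a path contains an odd number of points of $\mathcal Z$ if its endpoints have different signs, and an even number otherwise.

Suppose that two negative points $p<q$ are joined by a single edge. By Lemma \ref{l:cone}, the class born at $p$ vanishes in $\{E\le c_p+E_0+\tau\}$. So the level of $q$ is at most $c_p+E_0+\tau$. For small $\tau$ this excludes strict inequality in \eqref{eq:wide}. A path between negative points for which that strict inequality holds thus contains at least two points of $\mathcal Z$. The paths are disjoint and $\#\mathcal Z=n$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:valley}]
Suppose that there is no solution, and apply Steps 1 and 2 with $\mathcal Z=\emptyset$. A positive point is not a local maximum, so its degree is at least $2$. Hence $H_1(M_i,S_i)=0$, and $H_0(S_i)\to H_0(M_i)$ is injective for every $i$. The sublevel sets of $E|_{S^3}$ above $c_*$ are connected. So, for every regular level $c$, two points of $S^3$ that can be joined in $\{E\le c\}$ can be joined in $S^3\cap\{E\le c\}$.

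By Lemma \ref{l:cone} this applies to $p$ and $p_0$ with $c=K(p)^{-1/2}+K(p_0)^{-1/2}+o(1)$, as $\tau\to0$ and then $s\to0$. Thus $p$ and $p_0$ lie in one component of $\{K^{-1/2}\le K(p)^{-1/2}+K(p_0)^{-1/2}+\delta\}$ for every $\delta>0$. A decreasing intersection of compact connected sets is connected. So the same holds for $\delta=0$, contrary to the assumption.
\end{proof}

\section{The extremal functions}
\label{s:extremal}

We say that a Morse function $k$ has \emph{type $n$} if $\Gamma_k$ has exactly $n$ critical points in $B$, all nondegenerate, and if for some $c>0$
\begin{align}
\label{eq:type}
|d\Gamma_k(\zeta)|\ge c\sqrt{1-|\zeta|^2}\quad\text{near }\partial B .
\end{align}
Condition \eqref{eq:type} is automatic under \eqref{eq:nd}.

\begin{lemma}
\label{l:type}
If $k$ has type $n$, then for small $t>0$ equation \eqref{eq:main} with $K=1+tk$ has exactly $n$ solutions, all nondegenerate.
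\end{lemma}

\begin{proof}
We take $\tau=0$. Then $b=t(k\circ\phi-\Gamma_k)/(1+t\Gamma_k)$ is $O(t)$, so $\Phi=\log(1+t\Gamma_k)+N(b,0)$ is defined on all of $B$. By Lemmas \ref{l:blowup} and \ref{l:reduce}, for small $t$ the solutions correspond exactly to the critical points of $\Phi$. By \eqref{eq:N}, $\Phi/t\to\Gamma_k$ in $C^2_{\rm loc}(B)$. It remains to exclude critical points in a neighbourhood of $\partial B$ that does not depend on $t$.

In polar coordinates, \eqref{eq:A1} gives
\begin{align*}
\|b\|_{L^2}+\|Db\|_{L^2}\le Ct\big(\mu|\nabla k(\theta)|+\mu^{3/2}\big),\qquad\|\nabla_\theta b\|_{L^2}\le Ct\mu ,
\end{align*}
and $|\nabla_\theta\Gamma_k-\nabla k(\theta)|\le C\mu$. At a critical point of $\Phi$ we first obtain $|\nabla_\theta\Gamma_k|\le Ct\mu^2$. Hence $|\nabla k(\theta)|\le C\mu$, and then $|D\Gamma_k|\le Ct\mu^3$. Consequently
\begin{align*}
|d\Gamma_k|\le C\big(|\nabla_\theta\Gamma_k|+\mu^{-2}|D\Gamma_k|\big)\le Ct\mu .
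\end{align*}
For small $t$ this contradicts \eqref{eq:type} and \eqref{eq:zeta}.
\end{proof}

We shall modify functions near a set $Z\subset S^3$ which is a point or a compact arc. Suppose that the functions $f_i$ are uniformly bounded and that their supports shrink to $Z$. Differentiating the kernel $U_\zeta^6$ shows that
\begin{align}
\label{eq:local}
\begin{split}
&\Gamma_{f_i}\to0\ \text{ in }C^2_{\rm loc}(B),\\
&|d\Gamma_{f_i}|\le o(1)\sqrt{1-|\zeta|^2}\ \text{ on compact subsets of }\bar B\setminus Z .
\end{split}
\end{align}
So if $k$ has type $n$ and $d\Gamma_k\ne0$ on $Z$, the type of $k+f_i$ for large $i$ is decided in any fixed small neighbourhood of $Z$ in $\bar B$.

In what follows $\chi$ is a smooth radial nonincreasing cut-off function, equal to $1$ on the unit ball and supported in the ball of radius $2$.

\begin{lemma}
\label{l:tube}
Let $k_0$ have type $0$ and satisfy \eqref{eq:nd}. Let $\gamma:[0,l]\to S^3$ be an embedded arc such that $g:=k_0\circ\gamma$ has $g'>0$. Let $f$ be a function on $[0,l]$ which equals $g$ near the ends. Assume one of the following.
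\begin{enumerate}
\item[(a)] $f'>0$.
\item[(b)] The only critical points of $f$ are a nondegenerate local maximum $s_1$ and a nondegenerate local minimum $s_2>s_1$, and $f(s_2)>g(s_2)$. A number $i\in\{2,3\}$ is given, and $f(s_1)<g(l)$ if $i=2$.
\end{enumerate}
Then $k_0$ can be changed, in an arbitrarily small neighbourhood of $\gamma$, to a function $k$ of type $0$ which satisfies \eqref{eq:nd} and $k\circ\gamma=f$. In case (a) there are no new critical points. In case (b) the new critical points are $\gamma(s_1)$, of index $i$, and $\gamma(s_2)$, of index $i-1$, and $\Delta k<0$ at both.
\end{lemma}

\begin{proof}
\emph{Step 1. A model.} We regard a function $H(w)$ on $\R^2$ as a function on $\R^3$ that does not depend on the third variable. For $m\geq0$ this defines $V_H(w,m)$ and $\widehat H(w,m):=\int H(w+my')P(y)\,dy$, where $y'=(y_1,y_2)$. We construct $F(s,w)$ such that $F-g$ has compact support in $(0,l)\times\R^2$, $F(s,0)=f(s)$, and
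\begin{align}
\label{eq:T}
\big(\widehat{\partial_sF}(s,w,m),\,V_{F(s,\cdot)}(w,m)\big)\ne0\quad\text{for all }s,\ w\text{ and }m\ge0 .
\end{align}

Let $\eta$ be a smooth even function supported in $[-1,1]$, with $\eta(0)=1$, $\eta''(0)<0$ and $\eta'<0$ on $(0,1)$. Put $I:=[s_1,s_2]$ in case (b); there $f>g$ on $I$. In case (a), and in case (b) with $i=3$, let $f_1:=g$. If $i=2$, choose $f_1$ equal to $g$ near the ends, with $f_1'>0$ and $f_1>f$ on $I$. For $\eps>0$ and $\Lambda>1/\eps$ define
\begin{gather*}
\lambda_0:=\eta(\eps w_1)\eta(w_2),\qquad\lambda_1:=(1-\eta(\eps w_1))\eta(w_2)\chi(w_1/\Lambda),\\
F:=(1-\lambda_0-\lambda_1)g+\lambda_0f+\lambda_1f_1 .
\end{gather*}
Then $\widehat{\partial_sF}$ is a convex combination of $g'$, $f'$ and $f_1'$, in which $f'$ has weight $\widehat\lambda_0$. In case (a) it is positive, and \eqref{eq:T} holds. In case (b) it is positive unless $s\in I$ and $(w,m)\in\mathcal C:=\{\widehat\lambda_0\ge c_0\}$, where $c_0>0$ does not depend on $\eps$ or $\Lambda$. The set $\mathcal C$ is compact. Since $\widehat\lambda_0\le C/m$, it lies in $\{m\le m_0\}$ with $m_0$ independent of $\eps$.

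Let $s\in I$, and take first $\Lambda=\infty$. For $j=1,2$ the derivative $\partial_{w_j}F$ is odd in $w_j$. It has one sign on $\{w_j>0\}$, and it does not vanish there when $\lambda_0>0$. As $P$ is strictly decreasing in $|y|$, reflection in $\{w_j=0\}$ shows that $V'_F\ne0$ at all points of $\mathcal C$ with $w\neq0$. At $w=0$, dominated convergence gives
\begin{align*}
V_F''(0,m)\to(f-g)\int\eta''(my_2)\tilde P(y)\,dy\quad\text{as }\eps\to0,
\end{align*}
uniformly on $I\times[0,m_0]$. The last integral is $\eta''(0)<0$ for $m=0$, and it is negative for $m>0$ by \eqref{eq:V2}. Fix $\eps$ so small that $V_F''(0,m)<0$ on $I\times[0,m_0]$. Then $V_F\neq0$ on the compact set $I\times\mathcal C$. By dominated convergence this persists for large finite $\Lambda$, which we now fix. This proves \eqref{eq:T}.

The cut-off does not change $F$ where $\lambda_0>0$. So the argument for $m=0$ shows that the critical points of $F$ are $(s_1,0)$ and $(s_2,0)$. The Hessian at these points is diagonal, with entries
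\begin{align*}
f'',\qquad\eps^2\eta''(0)(f-f_1),\qquad\eta''(0)(f-g).
\end{align*}
Hence their indices are $i$ and $i-1$. At both points $\Delta_wF=V_F''(0,0)<0$.

\emph{Step 2. Insertion in a thin tube.} We work in a stereographic chart containing $\gamma$, and we may assume that $s$ is Euclidean arc length. Let $e_1,e_2$ be a parallel orthonormal frame of the normal bundle. In the coordinates $(s,w)\mapsto\gamma(s)+w_1e_1+w_2e_2$ the Euclidean metric is $(1-\varkappa(s)\cdot w)^2ds^2+|dw|^2$, where $\varkappa$ is the curvature vector. Choose $\chi_1\in C_c^\infty((0,l)\times\R^2)$ equal to $1$ near the support of $F-g$. For small $\ell>0$ put
\begin{align*}
k_\ell:=F(s,w/\ell)+\big(1-\chi_1(s,w/\ell)\big)\big(k_0-g(s)\big)
\end{align*}
near $\gamma$, and $k_\ell:=k_0$ elsewhere.

In the variables $(s,w/\ell)$ we have $k_\ell\to F$ in $C^2_{\rm loc}$, with equality near the critical points of $F$. So for small $\ell$ the new critical points are as stated. At these points $\Delta k_\ell=\ell^{-2}\Delta_wF+f''<0$. It remains to show that $d\Gamma_{k_\ell}\ne0$ on $\bar B$.

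Suppose that $d\Gamma_{k_\ell}$ has a zero for a sequence $\ell\to0$. The supports of $k_\ell-k_0$ shrink to a compact subarc $Z$ of the interior of $\gamma$. By \eqref{eq:local} the zeros approach $Z$. So, along a subsequence, $V_{k_\ell}(x_\ell,\mu_\ell)=0$ with $x_\ell\to\gamma(s_*)\in Z$ and $\mu_\ell\to0$.

Let $Y$ be a compactly supported vector field on $\R^3$ which equals $\partial_s$ near $Z$. By the form of the metric, the symmetric part of $\nabla Y$ vanishes on $Z$. For $\rho(z):=\mu^{-3}P((z-x)/\mu)$ we have
\begin{align*}
\dive\big(\rho\,(Y-Y(x))\big)=\rho\Big(\dive Y-6\frac{(z-x)\cdot(Y(z)-Y(x))}{\mu^2+|z-x|^2}\Big).
\end{align*}
Only the symmetric part of $\nabla Y$ enters here, so the right side is bounded by $C\rho\,(\dist(x,Z)+|z-x|)$. Since the $k_\ell$ are uniformly bounded, integration by parts gives
\begin{align*}
\int(Yk_\ell)(x+\mu y)P(y)\,dy=Y(x)\cdot V_{k_\ell}'(x,\mu)+O\big(\dist(x,Z)+\mu\big).
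\end{align*}
This also holds, trivially, for $\mu=0$. Hence
\begin{align}
\label{eq:Y}
\int(Yk_\ell)(x_\ell+\mu_\ell y)P(y)\,dy\to0 .
\end{align}
The functions $Yk_\ell$ are uniformly bounded, and they equal $Yk_0$ outside a tube of radius $C\ell$ around $Z$. Let $x_\ell$ have coordinates $(s_\ell,\ell w_\ell)$, and write $\mu_\ell=\ell m_\ell$. After passing to a subsequence there are two cases.

If $|w_\ell|+m_\ell\to\infty$, the set of $y$ for which $x_\ell+\mu_\ell y$ lies in that tube has $P$-measure tending to zero. Then the integral in \eqref{eq:Y} tends to $g'(s_*)>0$, a contradiction.

If $(w_\ell,m_\ell)\to(w_*,m_*)$, we dilate by $1/\ell$ about $\gamma(s_\ell)$ and use $e_1,e_2,\gamma'$ as axes. The rescaled functions $k_\ell$ converge to $F(s_*,\cdot)$ in $C^2_{\rm loc}$, with uniformly bounded first and second derivatives. The rescaled functions $Yk_\ell$ converge locally uniformly to $\partial_sF(s_*,\cdot)$. By dominated convergence and \eqref{eq:Y}, both entries in \eqref{eq:T} vanish at $(s_*,w_*,m_*)$. This is again a contradiction.
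\end{proof}

\begin{lemma}
\label{l:germ}
Let $k$ have type $n$, and let $p\in\Crit(k)$ with $\Delta k(p)\ne0$. Let $k^\sharp$ be a function defined near $p$ which has a nondegenerate critical point at $p$, with the same value and index as $k$. Then $k$ can be changed in an arbitrarily small neighbourhood of $p$, without new critical points, so that it equals $k^\sharp$ near $p$. The new function has type $n$ if $\Delta k(p)\Delta k^\sharp(p)\ge0$, and type $n+1$ otherwise.
\end{lemma}

\begin{proof}
We work in the chart $\St_p$ and put $\sigma:=\sgn\Delta k(0)$.

\emph{Case 1: $\sigma\Delta k^\sharp(0)>0$.} The invertible symmetric matrices with a given index and a given sign of the trace form a path-connected set, because their ordered eigenvalues range over a convex set. Join the two Hessians by a path in this set and subdivide it finely. It then suffices to add a germ $e$ with $e(0)=0$, $\nabla e(0)=0$ and $|\nabla^2e(0)|<\eps_0$, where $\eps_0$ is small in terms of the path.

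We add $\chi(x/\delta)e(x)$. For small $\delta$ its second derivatives are bounded by $C\eps_0$, where $C$ depends only on $\chi$. So $0$ remains the only critical point in a small ball. Moreover $V''$ changes by at most $C\eps_0$, so it has no zero in a neighbourhood of $(0,0)$ that does not depend on $\delta$. By \eqref{eq:local} the type is unchanged for small $\delta$.

\emph{Preparation for the other cases.} Now $p$ is a saddle. If $\Delta k^\sharp(0)=0$, let $k^\flat:=k^\sharp$ and $\vartheta:=0$. If $\sigma\Delta k^\sharp(0)<0$, let $k^\flat$ be any germ with a nondegenerate critical point at $0$ of the same value and index and with $\Delta k^\flat(0)=0$, and let $\vartheta>0$ be small. Put
\begin{align*}
Q:=\nabla^2k^\flat(0),\qquad\varrho_\vartheta(x):=\big(1-(1+\vartheta)\chi(x)\big)|x|^2,\qquad W_\vartheta(m):=V''_{\varrho_\vartheta}(0,m).
\end{align*}
Since $x\cdot\nabla\varrho_0\ge0$, formula \eqref{eq:V2} gives
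\begin{align}
\label{eq:W}
W_0(m)\ge2\int_{|y|\ge2/m}|y|^2P(y)\,dy\ge c\min(m,1).
\end{align}
The function $W_0(m)=\pi^{-2}m\int\Delta\varrho_0(z)(m^2+|z|^2)^{-2}dz$ is smooth up to $m=0$, so $W_0(0)=0$ and $W_0'(0)>0$. Also $W_\vartheta=(1+\vartheta)W_0-6\vartheta$. Therefore, for small $\vartheta>0$, $W_\vartheta$ has exactly one zero $m_*$, this zero is positive and simple, and $W_\vartheta\ge c/2$ on $[1,\infty)$.

Fix $\eps>0$ with $\eps|Q^{-1}|\sup|\nabla^2\varrho_\vartheta|\le\frac14$. By Case 1 we may assume that $k=k^\flat+\sigma\eps|x|^2$ near $0$. The function $h:=k-\sigma\eps|x|^2$ on $\R^3$ equals $k^\flat$ near $0$, and its derivatives of order $2$, $3$ and $4$ are bounded. Define
\begin{align*}
k_\delta:=h+\sigma\eps\delta^2\varrho_\vartheta(x/\delta),\qquad V:=V_{k_\delta}.
\end{align*}
Then $k_\delta=k$ for $|x|\ge2\delta$. We estimate $V$ for $|x|,\mu,\delta\le r$, where $r$ is small. The constants below do not depend on $r$ or $\delta$.

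By symmetry, $V'(0,\mu)=V_h'(0,\mu)=O(\mu^2)$. The matrix $\nabla_xV'$ differs from $Q$ by at most $\frac14|Q^{-1}|^{-1}+Cr$. Hence
\begin{align}
\label{eq:x}
|x|\le C\big(|V'(x,\mu)|+\mu^2\big).
\end{align}
For $\mu=0$ this shows that $k_\delta$ has no new critical point.

The even part of $\Delta h$ is $O(\min(|z|^2,1))$, so $V_h''(x,\mu)=O(|x|+\mu)$. Differentiating either $\Delta\varrho_\vartheta$ or the kernel gives $|\nabla_xV''_{\varrho_\vartheta}(x,m)|\le C/\max(m,1)$. With $M:=\max(\mu,\delta)$ we obtain
\begin{align}
\label{eq:V''}
V''(x,\mu)=\sigma\eps W_\vartheta(\mu/\delta)+O\big(|x|/M+\mu\big).
\end{align}

\emph{Case 2: $\Delta k^\sharp(0)=0$.} Here $k_\delta=k^\sharp$ near $0$. Suppose that $|V'(x,\mu)|\le r\mu$. Then $|x|\le Cr\mu$ by \eqref{eq:x}. For small $r$, \eqref{eq:W} and \eqref{eq:V''} give
\begin{align*}
|V''(x,\mu)|\ge\frac\mu M\,(c\eps-Cr)\ge\frac{c\eps}2\,\mu .
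\end{align*}
Thus $|V|\ge c'\mu$ for all $|x|,\mu\le r$, with $c'>0$. By \eqref{eq:local}, $k_\delta$ has type $n$ for small $\delta$.

\emph{Case 3: $\sigma\Delta k^\sharp(0)<0$.} At a zero of $V$ we have $|x|\le C\mu^2$ by \eqref{eq:x}, and then $|W_\vartheta(\mu/\delta)|\le Cr$ by \eqref{eq:V''}. For small $r$ this forces $\mu\le\delta$. So the zeros stay in a bounded set in the variables $(x/\delta,\mu/\delta)$.

In these variables $(V'/\delta,V'')$ converges, as $\delta\to0$, to the field $V_f$ of $f(x)=\frac12Q(x,x)+\sigma\eps\varrho_\vartheta(x)$. The convergence is uniform on bounded sets, and it is in $C^1_{\rm loc}$ where $\mu/\delta>0$. By the choice of $\eps$, $V_f'$ vanishes exactly on $\{x=0\}$ and $\nabla_xV_f'$ is invertible. So the only zero of $V_f$ is $(0,m_*)$, and it is nondegenerate. For small $\delta$, $V$ therefore has exactly one zero with $|x|,\mu\le r$. This zero is nondegenerate and has $\mu>0$.

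By \eqref{eq:local}, $k_\delta$ has type $n+1$. Since $\Delta k_\delta(0)=-6\sigma\eps\vartheta$, Case 1 now replaces its germ by $k^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Fix a pairing of $k$ with $\nu(k)$ mixed pairs, and let $p_0$, $q_0$ be the two unpaired points. We give each pair $(p,q)$ a sign $\sigma$. If the pair is not mixed, we choose $\sigma$ so that $\sigma\Delta k\ge0$ at both points. If it is mixed, we take $\sigma=+1$ when $\ind(k,p)=1$, and $\sigma=-1$ otherwise. In all cases $\sigma=-1$ if $p$ is a local maximum, and $\sigma=+1$ if $q$ is a local minimum. So $q$ is a saddle when $\sigma=-1$, and $p$ is a saddle when $\sigma=+1$.

The coordinate function $X_1$ has type $0$. Indeed, it satisfies \eqref{eq:nd}, and in the chart $\St$ it is radial and strictly decreasing, so that $(x\cdot\nabla_x+\mu\partial_\mu)\Gamma_{X_1}<0$ in $B$. Composition with a conformal map changes $\Gamma$ by a diffeomorphism of $B$. Hence there is a function $k_0=c_1+c_2X_1\circ\phi$ of type $0$ whose only critical points are $p_0$ and $q_0$, with values $\max k$ and $\min k$.

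For any Morse function $k_0$ with only these two critical points, $S^3\setminus\{p_0,q_0\}$ is diffeomorphic to $(\min k,\max k)\times S^2$, with $k_0$ as first coordinate. Arcs along which $k_0$ increases are graphs in this product. So Lemma \ref{l:tube}(a) allows us to give $k_0$ any values in $(\min k,\max k)$ at the paired points, one point at a time. We arrange that
\begin{align*}
k_0(p)<k_0(q)<k(q)\ \text{ if }\sigma=-1,\qquad k(p)<k_0(p)<k_0(q)\ \text{ if }\sigma=+1 .
\end{align*}

For each pair we now choose an arc through $p$ and $q$ along which $k_0$ increases, from a value close to $\min k$ to a value close to $\max k$. By general position the arcs may be taken disjoint. If $\sigma=-1$, we apply Lemma \ref{l:tube}(b) with $\gamma(s_1)=p$, $\gamma(s_2)=q$, $f(s_1)=k(p)$, $f(s_2)=k(q)$ and $i=\ind(k,p)$. If $\sigma=+1$, we do the same for $-k_0$, $-k$, the pair $(q,p)$ and the reversed arc. The result is a function of type $0$ with the same critical points, critical values and indices as $k$. Its Laplacian has sign $\sigma$ at both points of each pair.

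Finally we apply Lemma \ref{l:germ} with $k^\sharp=k$ at every critical point. The type increases by one at exactly one point of each mixed pair, and it does not change at any other point. We obtain a function $\tilde k$ of type $\nu(k)$, and Lemma \ref{l:type} completes the proof.
\end{proof}

\begin{remark}
If $k$ has a saddle, two more applications of Lemma \ref{l:germ} at that point raise the type by two and restore the germ. So Theorem \ref{t:main}(ii) also holds with $\nu(k)+2j$ in place of $\nu(k)$, for every integer $j\ge0$. Under \eqref{eq:nd} no other numbers of nondegenerate solutions are possible, because their number and $\nu(k)$ both have the parity of $d$. In particular, if $\nu(k)=0$ and $k$ has a saddle, then solvable and unsolvable problems both occur with the given germs. We do not know whether the bound in Theorem \ref{t:lower} is optimal for functions far from the constants.
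\end{remark}

\end{document}
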